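\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{ass}[subsection]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\rmi}{\mathrm i}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Divided polynomials and Onsager relations]
{Divided polynomials, grading operators\\ and the higher order Onsager relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a tridiagonal pair of $q$-Racah type at a root of unity, Baseilhac, Gainutdinov and Vu attached a cyclic tridiagonal pair and two divided polynomials. Their main result lists relations among these four operators, including those of the $N$-Onsager algebra. A short proof is given, for all $N\geq2$ at once. One factorization shows that a divided polynomial is a multiple of the grading operator plus an explicit correction, and the relations are then read off. The correction also reveals a condition on the parameters that is missing from the original statement. This condition is shown to be necessary and sufficient.
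\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{tridiagonal pair} \cite{ITT} consists of two diagonalizable operators $A,A^*$ on a finite-dimensional space, with no common invariant subspace except zero and the whole space, such that each is block tridiagonal for some ordering of the eigenspaces of the other. The pair has \emph{$q$-Racah type} and \emph{diameter} $d$ if the eigenvalues, in these orderings, are
\begin{equation}\label{spec}
\theta_n=a+bq^{2n}+cq^{-2n},\qquad
\theta^*_n=a^*+b^*q^{2n}+c^*q^{-2n}\qquad(0\le n\le d),
\end{equation}
with $b,c,b^*,c^*$ nonzero. At a root of unity these sequences become periodic, which led Baseilhac, Gainutdinov and Vu \cite{BGV} to the following notion.

\begin{defn}
Two diagonalizable operators $C,C^*$ acting irreducibly on a finite-dimensional space form a \emph{cyclic tridiagonal pair of cyclicity $N$} if the eigenspaces of each can be labelled by $\ZZ/N\ZZ$ so that the other maps eigenspace $t$ into the sum of eigenspaces $t-1$, $t$, $t+1$.
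\end{defn}

The main theorem of \cite{BGV}, called there the first main result, concerns the specialization $C,C^*$ of $A,A^*$ at $q=e^{\rmi\pi/N}$. When irreducible, this is a cyclic tridiagonal pair. Its minimal polynomials, evaluated at $A,A^*$ and divided by $[N]_q!$, have limits $X,X^*$, the \emph{divided polynomials}. Each is block $(2N+1)$-diagonal in an eigenbasis of the other. For a class of parameters, the four operators satisfy higher order $q$-Dolan--Grady relations, mixed relations, and the relations of the $N$-Onsager algebra. These statements are Propositions 3.4, 3.9, 4.2.2, Corollary 3.5 and Theorems 4.3, 4.4 of \cite{BGV}. The application to orthogonal polynomials in \cite[Section 5]{BGV} is not considered here.

The substance of the theorem is the spectrum of $X$. In \cite{BGV} it is found by l'H\^opital's rule, separately for $N=2$ and $N>2$. The answer contains a product of $N-1$ eigenvalue differences, and its reduction to an arithmetic progression is stated without calculation. We replace all of this by the identity
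\begin{equation}\label{key}
\prod_{w^N=1}\bigl(bz+cz^{-1}-bw-cw^{-1}\bigr)=(z^N-1)(b^N-c^Nz^{-N}).
\end{equation}
At $z=q^{2n}$, the right side divided by $q^{2N}-1$ tends to $n(b^N-c^N)$, so the arithmetic progression appears directly. The same line proves that the limits exist. Cyclic tridiagonal systems, their idempotents and their vanishing lemma are not needed, and no result of \cite{BGV} is used in the proof.

One correction to the statement is unavoidable. For $N\ge3$, the relations of \cite{BGV} require that $bc$ and $b^*c^*$ have zero $q$-derivative at the root of unity. This is true in the worked example of \cite{BGV}, but not throughout the class allowed there, and Theorems 4.3 and 4.4 of \cite{BGV} fail as printed (Appendix \ref{app}). We prove the theorem for all parameters that satisfy this condition, and show that the condition is necessary. Thus every cyclic pair of \cite{BGV} for which the list of relations is true is covered. With a slightly different normalization of $X,X^*$, the relations hold with no condition.

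Let us credit the ingredients. The divided polynomials also appear in Vu's thesis \cite{V}. Identity \eqref{key} is a form of the classical factorization of Chebyshev--Dickson polynomials, see \cite{BZ}; Huang \cite[Section 3.1]{H} uses it for the center of the Askey--Wilson algebra at roots of unity. That a divided polynomial in $q^{2H}$ can specialize to $H$, suitably rescaled, is familiar from Lusztig's form of $U_q(sl_2)$ \cite{L}. Our last step, checking a relation block by block, is the standard one of \cite{ITT,BV} and is shared with \cite{BGV}. For $q$ not a root of unity, the higher order $q$-Dolan--Grady relations are proved in \cite{BV} for tridiagonal pairs and in \cite{T} for the $q$-Onsager algebra. Our contribution is the closed form \eqref{closed}, the resulting proof, and the exact range of validity.

Section \ref{sec:set} fixes the setting. Section \ref{sec:div} treats the cyclic pair and the divided polynomials, and Section \ref{sec:rel} the relations. The counterexample is in Appendix \ref{app}.

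\medskip
\noindent{\bf Conventions:} Fix $N\ge2$ and $\zeta=e^{\rmi\pi/N}$, and put $\omega=\zeta^2$. (We only use that $\omega$ has order $N$.) Let $\cR\subset\CC(q)$ be the ring of rational functions without a pole at $\zeta$. A bar denotes evaluation at $q=\zeta$. We write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, $[N]_q!=[1]_q\cdots[N]_q$ and $(\ad X)Z=XZ-ZX$. Numbering in \cite{BGV} refers to the arXiv version.

\section{Tridiagonal pairs at a root of unity}\label{sec:set}

This Section states the hypotheses, which are in force from now on, and defines the four operators.

\begin{ass}\label{ass}
Let $d\ge N$, and let $A,A^*$ be endomorphisms of a free $\cR$-module of finite rank. This module has two bases, each divided into nonempty blocks numbered $0,\dots,d$, such that:
\begin{itemize}
\item[(i)] in the first basis, $A$ is the scalar $\theta_n$ on block $n$ and $A^*$ is block tridiagonal;
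\item[(ii)] in the second basis, $A^*$ is the scalar $\theta_n^*$ on block $n$ and $A$ is block tridiagonal;
\item[(iii)] the parameters in \eqref{spec} lie in $\cR$, with $\bar b^N\ne\bar c^N$ and $(\bar b^*)^N\ne(\bar c^*)^N$.
\end{itemize}
\end{ass}

This is Assumption 3.2 of \cite{BGV}.\footnote{There the transition matrix between the two bases is required to be finite at $\zeta$, in order to identify the two specializations. We take its inverse to be finite too. Under the irreducibility hypothesis of \cite{BGV} this costs nothing: rescale one basis so that the transition matrix is finite and nonzero at $\zeta$, and apply Schur's lemma.}
It is symmetric in $A$ and $A^*$. Hence every definition and statement below has a starred version, which we do not repeat.

Let $C=\bar A$ and $C^*=\bar A^*$ act on the specialized space $V=V_0\oplus\dots\oplus V_d$, where $V_n$ is spanned by block $n$ of the first basis. The \emph{grading operator} $H$ is multiplication by $n$ on $V_n$. An operator $Z$ has \emph{width} $r$ if its blocks $Z_{mn}$ in the first basis vanish for $|m-n|>r$. Widths add under multiplication, so a polynomial of degree $r$ in $A^*$ or $C^*$ has width $r$.

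Put $\theta(z)=a+bz+cz^{-1}$, so that $\theta_n=\theta(q^{2n})$, and
\[
Q(x)=\prod_{t=0}^{N-1}\bigl(x-\theta(\omega^t)\bigr)\in\cR[x],\qquad
P(x)=\bar Q(x)=\prod_{t=0}^{N-1}(x-\bar\theta_t)\in\CC[x].
\]
As in \cite[Section 3.7]{BGV}, the \emph{divided polynomial} of $A$ is
\[
X=\lim_{q\to\zeta}\frac{P(A)}{[N]_q!}.
\]

\section{The cyclic pair and the divided polynomials}\label{sec:div}

Both results of this Section come from the factorization
\begin{equation}\label{factor}
\theta(z)-\theta(w)=(z-w)(b-cz^{-1}w^{-1}).
\end{equation}
Its product over the $N$th roots of unity $w$ is \eqref{key}, that is,
\begin{equation}\label{Qz}
Q(\theta(z))=(z^N-1)(b^N-c^Nz^{-N}).
\end{equation}

\begin{prop}\label{cyclic}
The operator $C$ has minimal polynomial $P$ and exactly $N$ eigenspaces, namely $\bigoplus_{n\equiv t}V_n$ for $t\in\ZZ/N\ZZ$. If $C,C^*$ act irreducibly, they form a cyclic tridiagonal pair of cyclicity $N$.
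\end{prop}

\begin{proof}
By \eqref{factor}, $\bar\theta_m-\bar\theta_n=(\omega^m-\omega^n)(\bar b-\bar c\,\omega^{-m-n})$. The last factor is nonzero because $\bar b^N\neq\bar c^N$. So $\bar\theta_m=\bar\theta_n$ exactly when $m\equiv n\pmod N$. The last assertion follows since $C^*$ has width $1$.
\end{proof}

To divide by the $q$-factorial, write $[N]_q!=(q^{2N}-1)u$, where
\[
u=\frac{q^{N(N-3)/2}}{(q-q^{-1})^{N}}\prod_{j=1}^{N-1}(1-q^{-2j}),
\qquad
\bar u=\frac{N\zeta^{N(N+1)/2}}{(\zeta-\zeta^{-1})^{N}}\ne0 .
\]
Here we used $\prod_{j=1}^{N-1}(1-\omega^{-j})=N$. Thus $[N]_q!$ has a simple zero at $\zeta$. Since $P-Q$ vanishes at $q=\zeta$, we may define
\[
\kappa=\frac{\bar b^N-\bar c^N}{\bar u}\ne0,\qquad
G(x)=\lim_{q\to\zeta}\frac{P(x)-Q(x)}{[N]_q!}\in\CC[x],\qquad \deg G<N.
\]

\begin{prop}\label{divided}
We have $\lim_{q\to\zeta}Q(A)/[N]_q!=\kappa H$. The divided polynomial $X$ exists and equals
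\begin{equation}\label{closed}
X=\kappa H+G(C).
\end{equation}
In particular, $X$ is a scalar on each $V_n$. Both $X^*$ and $\kappa^*H^*$ have width $N$.
\end{prop}

\begin{proof}
By \eqref{Qz}, $Q(A)/[N]_q!$ acts on block $n$ as the scalar
\[
\frac{q^{2Nn}-1}{q^{2N}-1}\cdot\frac{b^N-c^Nq^{-2Nn}}{u},
\]
which tends to $n\kappa$. Adding $(P-Q)(A)/[N]_q!$ gives \eqref{closed}. By symmetry, $X^*$ and $\kappa^*H^*$ are limits of polynomials of degree $N$ in $A^*$, so they have width $N$.
\end{proof}

\section{The relations}\label{sec:rel}

In this Section $a=a^*=0$, as in \cite[Section 4]{BGV}. We first decide when the term $G(C)$ is a scalar. We then prove the relations, and finally show that the hypothesis cannot be weakened.

\begin{lem}\label{constant}
The polynomial $G$ is constant if and only if
\begin{equation}\label{S}
N=2\qquad\text{or}\qquad \frac{d(bc)}{dq}(\zeta)=0.
\end{equation}
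\end{lem}

\begin{proof}
Write the power sum $v^N+w^N$ as $D(v+w,vw)$, where $D(x,y)=x^N-Nyx^{N-2}+\cdots\in\ZZ[x,y]$. The right side of \eqref{Qz} is $(bz)^N+(cz^{-1})^N-b^N-c^N$, so
\begin{equation}\label{dickson}
Q(x)=D(x,bc)-b^N-c^N .
\end{equation}
By definition, $G$ is a nonzero multiple of $\partial Q/\partial q$ at $q=\zeta$. For $N=2$, only the constant term of $Q$ depends on $q$. For $N\ge3$, the other coefficients are polynomials in $bc$, and one of them is $-Nbc$.
\end{proof}

For $f(x,y)=\sum f_{ij}x^iy^j$, put $f[C](Z)=\sum f_{ij}C^iZC^j$. The polynomials of the higher order $q$-Dolan--Grady relations at $q=\zeta$ are\footnote{The numbers $c_j^{[r,p]}$ of \cite{BGV} are defined by expanding this product. In the closed formula for them printed in \cite[Section 2.4]{BGV}, the upper index $r-p$ of the binomial coefficient should be $r-p-k$. A square is also missing from the third term of the second relation in \cite[Theorem 4.3]{BGV}.}
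\[
p_r(x,y)=(x-y)\prod_{s=1}^r\Bigl((x-\omega^sy)(x-\omega^{-s}y)+\bar b\bar c\,(\omega^s-\omega^{-s})^2\Bigr).
\]

\begin{thm}\label{main}
The following relations hold:
\begin{align}
p_r[C]\bigl((C^*)^r\bigr)&=0\qquad(r\ge1),\label{R1}\\
p_{N-1}[C](X^*)&=0.\label{R2}
\end{align}
If \eqref{S} holds, then also
\begin{gather}
(\ad X)^3C^*=\kappa^2(\ad X)C^*,\label{R3}\\
\sum_{p=0}^{N}\sum_{k=0}^{2N+1-2p}(-1)^{k+p}\kappa^{2p}\,d_k^{[N,p]}\,
X^{2N+1-2p-k}X^*X^k=0,\label{R4}
\end{gather}
where
\[
d_k^{[N,p]}=\binom{2N+1-2p}{k}\sum_{1\le s_1<\dots<s_p\le N}s_1^2\cdots s_p^2 .
\]
If $X,X^*$ are defined with $Q,Q^*$ in place of $P,P^*$, all four relations hold without condition \eqref{S}.
\end{thm}

\begin{proof}
The $(m,n)$ block of $p_r[C](Z)$ is $p_r(\bar\theta_m,\bar\theta_n)Z_{mn}$. Since
\[
\bar\theta_{n+s}-\omega^{s}\bar\theta_n=-(\omega^s-\omega^{-s})\,\bar c\,\omega^{-n},\qquad
\bar\theta_{n+s}-\omega^{-s}\bar\theta_n=(\omega^s-\omega^{-s})\,\bar b\,\omega^{n},
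\]
the $s$th factor of $p_r$, which is symmetric in $x,y$, vanishes at $(\bar\theta_{n+s},\bar\theta_n)$. Hence $p_r(\bar\theta_m,\bar\theta_n)=0$ for $|m-n|\le r$. This gives \eqref{R1}, as $(C^*)^r$ has width $r$. By periodicity $p_{N-1}(\bar\theta_m,\bar\theta_n)=0$ for all $m,n$, so \eqref{R2} holds with any operator in place of $X^*$.

Under \eqref{S}, or with $Q$ in place of $P$, Proposition \ref{divided} and Lemma \ref{constant} give $\ad X=\kappa\ad H$. This map multiplies the $(m,n)$ block by $(m-n)\kappa$. Therefore
\[
\prod_{s=-r}^{r}(\ad X-s\kappa)\,Z=0\qquad\text{for every $Z$ of width $r$.}
\]
The case $Z=C^*$, $r=1$ is \eqref{R3}. The case $Z=X^*$, $r=N$ is \eqref{R4}: pair the factors $\pm s$, multiply out, and use $(\ad X)^lZ=\sum_k(-1)^k\binom lkX^{l-k}ZX^k$.
\end{proof}

In the notation of \cite{BGV}, $\kappa=2C_N$ and $\kappa^2=\rho_0^{[N]}$. Relation \eqref{R1} is their Proposition 4.2.2, and \eqref{R2}, \eqref{R3} are their Theorem 4.3. Relation \eqref{R4} and its starred version are their Theorem 4.4. These two relations define the $N$-Onsager algebra, so the algebra generated by $X,X^*$ is a quotient of it.

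Theorem \ref{main} is now proved. The next statement shows that nothing was lost by imposing \eqref{S}.

\begin{prop}\label{sharp}
If $C,C^*$ act irreducibly and \eqref{R3} holds, then \eqref{S} holds.
\end{prop}

\begin{proof}
Let $x_n=n\kappa+G(\bar\theta_n)$ be the eigenvalue of $X$ on $V_n$. For $n<d$ the block $C^*_{n+1,n}$ is nonzero, since otherwise $V_0+\dots+V_n$ would be invariant. So \eqref{R3} forces $x_{n+1}-x_n\in\{0,\kappa,-\kappa\}$. The first $N$ of these differences add up to $x_N-x_0=N\kappa$, so each of them equals $\kappa$. Thus $G$ takes a single value at the $N$ distinct points $\bar\theta_0,\dots,\bar\theta_{N-1}$. As $\deg G<N$, it is constant, and Lemma \ref{constant} applies.
\end{proof}

The class considered in \cite[Section 4.2.3]{BGV} is
\begin{equation}\label{class}
b=b_0+b_1q^{\beta},\qquad c=c_0+c_1q^{-\beta}\qquad(b_i,c_i\in\CC,\ \beta\in\ZZ),
\end{equation}
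and likewise with stars. For $N\ge3$, condition \eqref{S} then reads $\beta(b_1c_0\zeta^\beta-b_0c_1\zeta^{-\beta})=0$. Theorem \ref{main} does not require the special form \eqref{class}.

\appendix
\section{A counterexample to the unrestricted statement}\label{app}

We show that \eqref{R3} and \eqref{R4} can both fail within the class \eqref{class}. Take $N=d=3$. Let $K=\mathrm{diag}(q,q^{-1})$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put
\[
A_\pm=\sigma\otimes1\otimes1+K^{\pm1}\otimes\sigma\otimes1
+K^{\pm1}\otimes K^{\pm1}\otimes(\sigma+K^{\pm1}).
\]
This is the example of \cite[Appendix A.2]{BGV}. It is shown there to be a tridiagonal pair with $\theta_n=\theta_n^*=[2n-2]_q$ that satisfies Assumption \ref{ass} and stays irreducible at $\zeta$. Rescale it to
\[
A=(q^3-q)A_+,\qquad A^*=(q-q^{-1})A_- .
\]
Then $(b,c)=(1,-q^4)$ and $(b^*,c^*)=(q^{-2},-q^2)$. Both have the form \eqref{class}, with $\beta=-4$ and $\beta^*=-2$. Condition \eqref{S} fails, so \eqref{R3} fails by Proposition \ref{sharp}.

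By \eqref{dickson}, $Q(x)=x^3+3q^4x+q^{12}-1$. Hence $\kappa=2/\bar u$ and $G(x)=-\kappa(\omega^2x+1)$. By \eqref{closed}, the eigenvalues of $X/\kappa$ on $V_0,\dots,V_3$ are
\[
-1+\rmi\sqrt3,\qquad 0,\qquad 1-\rmi\sqrt3,\qquad 2+\rmi\sqrt3 .
\]
The $m$th and the $n$th differ by an integer only if $m\equiv n\pmod 3$. So \eqref{R4} would force $X^*_{mn}=0$ for $m\not\equiv n\pmod3$, and $X^*$ would commute with $C$. Since $b^*c^*=-1$, the operator $X^*$ is $\kappa^*H^*$ plus a scalar, and so $C^*$ is a polynomial in $X^*$. Thus $C$ and $C^*$ would commute. They do not, because the $(1,2)$ entries of $A_+A_-$ and $A_-A_+$ are $2q$ and $2q^{-1}$. Therefore \eqref{R4} fails as well.

\end{document}
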